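# A short proof of the solution of the even dual Minkowski problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $0<q<n$, the $q$-th dual curvature measures of origin-symmetric convex bodies in $\mathbb R^n$ are characterized by the subspace mass inequality. We give a short, self-contained proof of both directions, treating all $q$ at once. For existence, we choose $n$ normals of a body greedily. This choice bounds the entropy from below, and it bounds the dual volume by a product of one-dimensional integrals. For necessity, we cut the body with a cylinder and estimate the lost dual volume in two ways.

## 1. Introduction

Let $B$ be the Euclidean unit ball of $\mathbb R^n$, let $S$ be the unit sphere, and let $\mathcal K$ be the class of origin-symmetric convex bodies. For $K\in\mathcal K$, let $h_K$ and $\rho_K$ be the support and radial functions on $S$. Put $r(K)=\min h_K$ and $R(K)=\max h_K$, so that $r(K)B\subset K\subset R(K)B$.

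The *$q$-th dual curvature measure* of Huang, Lutwak, Yang and Zhang [9] is

$$\widetilde C_q(K,\eta)=\frac1n\int_{\alpha_K^*(\eta)}\rho_K(u)^q\,du ,\qquad \eta\subset S \text{ Borel}.$$

Here $\alpha_K^*(\eta)$ is the set of $u\in S$ such that $K$ has an outer unit normal in $\eta$ at the point $\rho_K(u)u$. For $q>0$, polar coordinates show that its total mass, the *dual volume*, is

$$V(K)=\frac1n\int_S\rho_K^q\,du=\frac qn\int_K|x|^{q-n}\,dx. \tag{1}$$

**Theorem.** *Let $0<q<n$, and let $\mu$ be a nonzero finite even Borel measure on $S$. There is a $K\in\mathcal K$ with $\widetilde C_q(K,\cdot)=\mu$ if and only if*

$$\frac{\mu(\xi\cap S)}{\mu(S)}<\min\Big\{\frac{\dim\xi}{q},\,1\Big\}\quad\text{for every subspace }\xi\text{ with }0<\dim\xi<n. \tag{M}$$

### Previous work

This is the main theorem of Böröczky, Lutwak, Yang, Zhang and Zhao [5]. The case $q\le1$ is due to [9]. Necessity for $q>1$ is due to Böröczky, Henk and Pollehn [2], and sufficiency for integer $q$ is due to Zhao [13].

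The existence proofs known to me optimize a functional introduced in [9]. Their main work is to show that an optimizing sequence does not degenerate, which takes three steps.

1. Replace the body by its John ellipsoid.
2. Estimate the entropy $\int\log h_K\,d\mu$ by a spherical partition adapted to the axes of the ellipsoid, following [4].
3. Prove a sharp estimate for the dual volume of a comparison body, with cases depending on $q$.

In [5], the comparison body is the product of an ellipsoid, a segment and a ball. Step 3 has since been streamlined. H. Chen found the exact order of the dual volume of a box; see [3, Lemma 4.1] for the attribution and another proof. Li, Liu and Lu [10] did the same for ellipsoids, using dimension-reducing and power-reducing formulas for spherical integrals. Their existence proof, which also allows a weight, is the most direct one I know.

Recently Shan [12] and Böröczky, Mui and Zhang [6] extended the theorem to other symmetry groups. The proof in [6] follows the same three steps with Chen's estimate. The abstract framework of [14, §5.2] takes an estimate in terms of the John semiaxes as a hypothesis.

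### What is new

The contribution of this paper is the proof.

* **Sufficiency.** One greedy selection of normals replaces the three steps above. There is no John ellipsoid, no computation of spherical integrals, and no case distinction on $q$. The only integral evaluated is $\int_{-a}^a|t|^{\beta-1}dt$.
* **Necessity.** As in [2], the underlying idea is Anderson's [1]: apply the Brunn–Minkowski inequality to level sets. A single cut of the body replaces the fibrewise formulas for $\widetilde C_q(K,\xi\cap S)$ in [2, 12] and the divergence theorem in [8]. The cut gives an explicit deficit, so no analysis of equality cases is needed.

Beyond basic measure theory and linear algebra, we use only three classical facts (see [11]).

* **Blaschke's selection theorem.** A bounded sequence of nonempty compact convex sets has a subsequence whose support functions converge uniformly on $S$ to that of a compact convex set.
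* **Brunn's theorem.** If $M$ is a convex body and $\xi$ is a subspace of dimension $k<n$, then $y\mapsto\operatorname{vol}_{n-k}(M\cap(y+\xi^\perp))^{1/(n-k)}$ is concave on the orthogonal projection of $M$ to $\xi$.
* A convex function on $\mathbb R^n$ is differentiable almost everywhere.

Apply the last fact to the norm with unit ball $K$. By homogeneity, the norm is differentiable at almost every $u\in S$. For such $u$, the outer unit normal $\alpha_K(u)$ at $\rho_K(u)u$ is unique, since it is the normalized gradient of the norm. Thus $\widetilde C_q(K,\cdot)$ is the image of the measure $\frac1n\rho_K^q\,du$ under $\alpha_K$. In particular it is even, and $\widetilde C_q(cK,\cdot)=c^q\,\widetilde C_q(K,\cdot)$ for $c>0$.

## 2. The main estimate

**Proposition.** *Suppose that $\mu$ satisfies* (M) *and $\mu(S)=q$. Then there are constants $\varepsilon>0$ and $C$ such that, for all $K\in\mathcal K$,*

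$$J(K):=\int_S\log h_K\,d\mu-\log V(K)\ \ge\ \varepsilon\log\frac{R(K)}{r(K)}-C .$$

**Proof.** *Step 1: the constants.* For $0<\varepsilon<1$ put

$$s_k=(1-\varepsilon)\min\{k,q\}+\varepsilon\,\frac{kq}{n}\quad(0\le k\le n),\qquad \beta_k=s_k-s_{k-1}\quad(1\le k\le n).$$

Then $0<\beta_k\le1$ and $\beta_1+\dots+\beta_n=s_n=q$. Write $N_\varepsilon(\xi)=\{v\in S:\operatorname{dist}(v,\xi)<\varepsilon\}$. We claim that, for some $\varepsilon$,

$$\mu(N_\varepsilon(\xi))\le s_k-\varepsilon\qquad\text{whenever } 0<k=\dim\xi<n. \tag{2}$$

Otherwise, take subspaces violating (2) along a sequence $\varepsilon\to0$. After passing to a subsequence, they have the same dimension $k$ and converge to a $k$-dimensional subspace $\xi$. For each $\delta>0$, their $\varepsilon$-neighbourhoods eventually lie in $N_\delta(\xi)$. Since $s_k-\varepsilon\to\min\{k,q\}$, we get $\mu(N_\delta(\xi))\ge\min\{k,q\}$. Letting $\delta\to0$ contradicts (M).

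Fix an $\varepsilon$ satisfying (2).

*Step 2: the greedy basis.* Let $K\in\mathcal K$ and $\xi_0=\{0\}$. For $k=1,\dots,n$ in turn, choose $v_k$ to minimize $h_K$ on the nonempty compact set $S\setminus N_\varepsilon(\xi_{k-1})$, and put

$$a_k=h_K(v_k),\qquad \xi_k=\operatorname{span}\{v_1,\dots,v_k\}.$$

The sets $N_\varepsilon(\xi_k)$ increase with $k$, and $N_\varepsilon(\xi_0)$ is empty. Hence $r(K)=a_1\le a_2\le\dots\le a_n$.

Define $Tx=(x\cdot v_1,\dots,x\cdot v_n)$. By construction and by the symmetry of $K$,

$$|\det T|=\prod_{k=1}^n\operatorname{dist}(v_k,\xi_{k-1})\ge\varepsilon^n,\qquad TK\subset\prod_{k=1}^n[-a_k,a_k]. \tag{3}$$

By Cramer's rule, the length of the $k$-th column of $T^{-1}$ is the $(n-1)$-volume spanned by the unit vectors $v_j$, $j\ne k$, divided by $|\det T|$. This is at most $\varepsilon^{-n}$, so (3) gives

$$R(K)\le n\varepsilon^{-n}a_n. \tag{4}$$

*Step 3: the dual volume.* We have $|x|\ge|x\cdot v_k|$ for each $k$, and the numbers $1-\beta_k$ are nonnegative with sum $n-q$. Therefore, almost everywhere,

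$$|x|^{q-n}\le\prod_{k=1}^n|x\cdot v_k|^{\beta_k-1}.$$

Insert this in (1), change variables by $T$, and use (3):

$$V(K)\le\varepsilon^{-n}\prod_{k=1}^n\int_{-a_k}^{a_k}|t|^{\beta_k-1}\,dt=A\prod_{k=1}^na_k^{\beta_k},\qquad A=\varepsilon^{-n}\prod_{k=1}^n\frac2{\beta_k}. \tag{5}$$

*Step 4: the entropy.* For every $v\in S$,

$$\log h_K(v)\ge\log a_n-\sum_{k=1}^{n-1}\mathbf 1_{N_\varepsilon(\xi_k)}(v)\,\log\frac{a_{k+1}}{a_k}.$$

Indeed, let $j\le n$ be the largest index with $v\notin N_\varepsilon(\xi_{j-1})$. The right side telescopes to $\log a_j$, and $h_K(v)\ge a_j$ by the choice of $v_j$.

Now integrate, using (2) and $a_{k+1}\ge a_k$:

$$\int_S\log h_K\,d\mu\ \ge\ q\log a_n-\sum_{k=1}^{n-1}(s_k-\varepsilon)\log\frac{a_{k+1}}{a_k}\ =\ \sum_{k=1}^n\beta_k\log a_k+\varepsilon\log\frac{a_n}{a_1}.$$

Together with (5), this gives $J(K)\ge\varepsilon\log(a_n/a_1)-\log A$. The Proposition follows from (4) and $a_1=r(K)$. ∎

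## 3. Sufficiency

What remains is the variational argument of [9]. We include it in full, with a proof of the first variation formula.

Let $\mu$ be even and satisfy (M). By homogeneity, it suffices to find $K\in\mathcal K$ such that $\widetilde C_q(K,\cdot)$ is a positive multiple of $\mu$. We may therefore assume that $\mu(S)=q$. Then $J$ is invariant under dilations.

**A minimizer exists.** Take a minimizing sequence for $J$ in $\mathcal K$, scaled so that each body has $r=1$. By the Proposition, the sequence is bounded. By Blaschke's theorem, a subsequence converges to a symmetric compact convex set $K\supset B$. For each $c>1$, its terms eventually lie between $c^{-1}K$ and $cK$, so both terms of $J$ converge to their values at $K$. Hence $K$ minimizes $J$ on $\mathcal K$.

**The minimizer is a solution.** Let $g$ be an even continuous function on $S$. For $t\in\mathbb R$ put

$$K_t=\{x:\ x\cdot v\le h_K(v)e^{tg(v)}\text{ for all }v\in S\}\in\mathcal K .$$

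Then $K_0=K$ and $h_{K_t}\le h_Ke^{tg}$. So $J(K_t)\ge J(K)$ implies

$$\log V(K_t)-\log V(K)\le t\int_S g\,d\mu\qquad\text{for all }t\in\mathbb R. \tag{6}$$

To differentiate the left side, fix $u\in S$ for which the normal $\alpha_K(u)$ is unique. By the definition of $K_t$,

$$\frac1{\rho_{K_t}(u)}=\max_{v\in S}\frac{u\cdot v}{h_K(v)}\,e^{-tg(v)}.$$

Let $v(t)$ be any maximizer. For $t=0$, the maximizers are exactly the outer unit normals at $\rho_K(u)u$. Hence $v(0)=\alpha_K(u)$, and by compactness and uniqueness $v(t)\to v(0)$ as $t\to0$. Testing the maximum at time $0$ with $v(t)$, and the maximum at time $t$ with $v(0)$, gives

$$t\,g(v(t))\le\log\frac{\rho_{K_t}(u)}{\rho_K(u)}\le t\,g(v(0)).$$

Thus $t^{-1}\log(\rho_{K_t}(u)/\rho_K(u))$ is bounded in absolute value by $\max|g|$ and tends to $g(\alpha_K(u))$. By dominated convergence,

$$\frac{d}{dt}\Big|_{t=0}V(K_t)=\frac qn\int_S g(\alpha_K(u))\,\rho_K(u)^q\,du=q\int_S g\,d\widetilde C_q(K,\cdot).$$

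Since (6) holds for both signs of $t$,

$$\frac q{V(K)}\int_S g\,d\widetilde C_q(K,\cdot)=\int_S g\,d\mu .$$

Both measures are even, and $g$ is an arbitrary even continuous function. Hence $\widetilde C_q(K,\cdot)=\frac{V(K)}q\,\mu$. ∎

## 4. Necessity

Let $K\in\mathcal K$, and write $r=r(K)$ and $R=R(K)$. Let $P$ be the orthogonal projection onto a subspace $\xi$ of dimension $k$, where $0<k<n$. Put $m=\widetilde C_q(K,\xi\cap S)$. We must show that $m<V(K)$ and $qm<kV(K)$.

**Proof that $m<V(K)$.** If $\alpha_K(u)=v\in\xi$, then

$$r\le h_K(v)=\rho_K(u)\,u\cdot v\le R\,|Pu|.$$

So the nonempty open set $\{u\in S:|Pu|<r/R\}$ contributes to $V(K)$ but not to $m$.

**Proof that $qm<kV(K)$.** For $0<\lambda<1$, cut $K$ with a cylinder:

$$L=\{x\in K:\ Px\in\lambda PK\}.$$

Then $L\in\mathcal K$ and $\lambda K\subset L\subset K$. We bound $V(K)-V(L)$ from both sides.

If $\alpha_K(u)=v\in\xi$, then every $x\in L$ satisfies $x\cdot v=Px\cdot v\le\lambda h_K(v)$. Hence $\rho_L(u)\le\lambda\rho_K(u)$ for these $u$. Since $\rho_L\le\rho_K$ everywhere,

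$$V(K)-V(L)\ge(1-\lambda^q)\,m. \tag{7}$$

For the upper bound, let $M\in\mathcal K$ with $M\subset K$. For $y\in\xi$ put $f(y)=\operatorname{vol}_{n-k}(M\cap(y+\xi^\perp))$. The function $f$ is even, and $\lambda y$ lies between $y$ and $-y$. So Brunn's theorem gives $f(\lambda y)\ge f(y)$ on $PM$, and this is trivially true off $PM$. Therefore

$$\operatorname{vol}(M\cap L)=\int_{\lambda PK}f(y)\,dy=\lambda^k\int_{PK}f(\lambda y)\,dy\ge\lambda^k\operatorname{vol}(M),$$

that is,

$$\operatorname{vol}(M\setminus L)\le(1-\lambda^k)\operatorname{vol}(M). \tag{8}$$

Let $w(x)=\max\{|x|,\lambda r\}^{q-n}$. Since $\lambda rB\subset L$, we have $w(x)=|x|^{q-n}$ on $K\setminus L$. Since $q<n$, the set $\{w\ge s\}$ is a ball centred at the origin for $0<s<\max w$. Apply (8) to $M=K\cap\{w\ge s\}$ and integrate over these $s$:

$$V(K)-V(L)=\frac qn\int_{K\setminus L}w\,dx\le(1-\lambda^k)\,\frac qn\int_Kw\,dx. \tag{9}$$

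Combine (7) and (9), divide by $1-\lambda$, and let $\lambda\to1$:

$$qm\ \le\ k\cdot\frac qn\int_K\max\{|x|,r\}^{q-n}\,dx\ =\ k\Big(V(K)-\frac{n-q}{n}\operatorname{vol}(B)\,r^q\Big)\ <\ kV(K).$$

This proves (M) and completes the proof of the Theorem. ∎

## 5. Remarks

1. **The case $q=n$.** Sections 2 and 3 apply unchanged, with every $\beta_k=1$. They give the existence theorem of [4] for even cone-volume measures under the strict subspace concentration inequality.

2. **Weights.** Let $Q$ be an origin-symmetric star body, and replace $du$ by $\rho_Q^{n-q}\,du$ in the definition of $\widetilde C_q$. This changes $V$ by a factor bounded above and below, so Sections 2 and 3 still apply. They give the existence theorem of [10] for $0<q<n$. If $Q$ is also convex, Section 4 applies as well: in its second part, replace $|x|$ by the norm $\|x\|_Q$, $B$ by $Q$, and $r$ by the largest number with $rQ\subset K$. This recovers the origin-symmetric case of the weighted characterization in [6].

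3. **Sources of the ideas.** The selection in Step 2 is modelled on the greedy algorithm for a minimum-weight basis of a matroid [7], with linear independence replaced by distance at least $\varepsilon$ from the previous span. Uniform versions of (M) such as (2) are known; see, for example, [6]. The summation by parts in Step 4 has a counterpart in [4, 5].

## References

1. T. W. Anderson, *The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities*, Proc. Amer. Math. Soc. 6 (1955), 170–176.
2. K. J. Böröczky, M. Henk and H. Pollehn, *Subspace concentration of dual curvature measures of symmetric convex bodies*, J. Differential Geom. 109 (2018), 411–429.
3. K. J. Böröczky, Á. Kovács, S. Mui and G. Zhang, *Dual curvature density equation with group symmetry*, arXiv:2503.10044.
4. K. J. Böröczky, E. Lutwak, D. Yang and G. Zhang, *The logarithmic Minkowski problem*, J. Amer. Math. Soc. 26 (2013), 831–852.
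5. K. J. Böröczky, E. Lutwak, D. Yang, G. Zhang and Y. Zhao, *The dual Minkowski problem for symmetric convex bodies*, Adv. Math. 356 (2019), 106805; arXiv:1703.06259.
6. K. J. Böröczky, S. Mui and G. Zhang, *The weighted dual Minkowski problem under group symmetry*, arXiv:2609.20047.
7. J. Edmonds, *Matroids and the greedy algorithm*, Math. Programming 1 (1971), 127–136.
8. K. Eller and M. Henk, *On subspace concentration for dual curvature measures*, arXiv:2302.09917.
9. Y. Huang, E. Lutwak, D. Yang and G. Zhang, *Geometric measures in the dual Brunn–Minkowski theory and their associated Minkowski problems*, Acta Math. 216 (2016), 325–388.
10. M. Li, Y. Liu and J. Lu, *Existence of solutions to the generalized dual Minkowski problem*, arXiv:2404.01962.
11. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
12. J. Shan, *The dual Minkowski problem under group actions*, arXiv:2605.15891.
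13. Y. Zhao, *Existence of solutions to the even dual Minkowski problem*, J. Differential Geom. 110 (2018), 543–572.
14. *A unified approach to logarithmic Brunn–Minkowski inequalities and logarithmic Minkowski problems for geometric functionals*, arXiv:2611.33043.
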